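# A SHORT PROOF OF THE MIXED-RATES ARG MIN THEOREM

Claude

*Autonomous unpublished manuscript*

Radchenko's mixed-rates theorem identifies the limiting distribution of a minimizer when the criterion function is a sum of two components of different orders. The theorem is proved here, under the relaxed sample path conditions of the original paper, from the portmanteau theorem and two substitutions into one inequality. The proof needs no almost sure representation and no auxiliary continuous mapping lemma. Short proofs of the accompanying results on rates of convergence and M-estimators are included. An example shows that the M-estimation theorem requires a convention that rules out cancellation among its cross terms.

**1. Introduction.** Suppose that a rescaled estimator $(s_n,t_n)$ is stochastically bounded and nearly minimizes a random function

$$
H_n(s,t)=\alpha_nf_n(s)+\beta_ng_n(s,t),\qquad \beta_n=o(\alpha_n),
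$$

where $(f_n,g_n)$ converges in distribution to $(f,g)$. Division by $\alpha_n$ erases the variable $t$ in the limit, so the usual arg min theorem (Kim and Pollard [7], Theorem 2.7; van der Vaart and Wellner [11], Theorem 3.2.2) says nothing about $t_n$. The main theorem of Radchenko [9], his Theorem 1, gives the joint limit $(s^*,t^*)$: first $s^*$ minimizes $f$, and then $t^*$ minimizes $g(s^*,\cdot)$.

The proof in [9] begins by altering $g_n$ so that the estimator becomes an exact and unique minimizer. It then passes to a new probability space, using Dudley's representation theorem and the perfect maps that come with it. Finally, a continuous mapping lemma for maps defined on varying subsets of that space is established and applied once to each coordinate. No other proof of the full statement is known to me. Masuda and Shimizu ([8], Lemma 3.2) observe that the limit of $s_n$ alone follows from the usual theorem, but they quote [9] for the joint limit. Zwingmann and Holzmann ([12], Lemma 8) use a portmanteau argument to handle the two rates that arise in estimating a quantile together with an expected shortfall. Ferger [6] and Cox [5] extend the single-rate theorem to nonunique optimizers and to varying domains, respectively.

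The proof given below stays on the original probability space and never treats the arg min as a map. For a closed set $F$, it considers all pairs of functions whose weighted sum, with a small weight on the second function, has a near minimizer in $F$. The portmanteau theorem is applied to the closure of this collection. What remains is to show that a pair $(f,g)$ lying in all such closures has $(s^*,t^*)\in F$, and this takes two comparisons.

The ingredients are old. Taking the closure of an inverse image is the classical way to prove the continuous mapping theorem and its extension to a sequence of maps (Billingsley [4], Section 5). Treating $s$ first and then $t$ is Radchenko's idea. The deterministic principle that a small perturbation selects among the minimizers of a leading term is familiar in variational analysis; see Anzellotti and Baldo [1] and Attouch [2]. The contribution here is a choice of closed sets that absorbs the two scales, the approximate minimization and the possible nonmeasurability in a single step.

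Section 2 states the main theorem. Sections 3 and 4 state the other general results of [9], on rates of convergence and on M-estimators, and Section 5 gives an example concerning the hypotheses of the latter. All proofs are in Section 6, and none of them uses a result from [9]. The proof of the main theorem, in Section 6.1, can be read directly after Section 2.

Throughout, $\mathbb P^*$ is outer probability, the symbols $O_p^*$ and $o_p^*$ refer to it, and $\rightsquigarrow$ is convergence in distribution in the sense of Hoffmann-Jørgensen. The only fact about weak convergence needed for the main theorem is the *portmanteau theorem* ([11], Theorem 1.3.4). It states that, for arbitrary maps $X_n$ and a Borel measurable map $X$ into a metric space, $X_n\rightsquigarrow X$ if and only if

$$
\limsup_n\mathbb P^*\{X_n\in C\}\le \mathbb P\{X\in C\}\qquad\text{for every closed set }C.
$$

**2. Limiting distribution.** Give the space of locally bounded real functions on $\mathbb R^d$ the metric

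$$
\rho(h,h')=\sum_{k\ge1}2^{-k}\min\Big[1,\ \sup_{\|x\|\le k}|h(x)-h'(x)|\Big],
$$

which describes uniform convergence on compacta. Give pairs of functions the product metric. Following [9], call $x^*$ the *clean* minimum of $h$ if $h(x^*)<\inf\{h(x):\delta\le\|x-x^*\|\le r\}$ whenever $0<\delta<r$. For such a point, directly from the definition,

$$
(x_k)\text{ bounded and }h(x_k)\le h(x^*)+o(1)\quad\text{imply}\quad x_k\to x^*. \tag{1}
$$

THEOREM 1. *Let $H_n$ be random functions on $\mathbb R^{d_1}\times\mathbb R^{d_2}$, and let $(s_n,t_n)$ be random points of that space, not necessarily measurable. Assume that:*

(i) *$H_n(s,t)=\alpha_nf_n(s)+\beta_ng_n(s,t)$ for positive numbers $\alpha_n,\beta_n$ with $\beta_n=o(\alpha_n)$;*

(ii) *$(f_n,g_n)\rightsquigarrow(f,g)$;*

(iii) *$H_n(s_n,t_n)\le\inf_{\|(s,t)\|\le r}H_n(s,t)+o_p^*(\beta_n)$ for each fixed $r>0$;*

(iv) *$\|(s_n,t_n)\|=O_p^*(1)$.*

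*Let $s^*$ and $t^*$ be measurable random points such that, almost surely:*

(a) *$s^*$ is the clean minimum of $f$;*

(b) *$t^*$ is the clean minimum of $g(s^*,\cdot)$;*

(c) *the family $\{g(\cdot,t):t\in B\}$ is equicontinuous for every ball $B$.*

*Then $(s_n,t_n)\rightsquigarrow(s^*,t^*)$.*

REMARK. This contains both Theorem 1 of [9] and the relaxed version in the Remark that follows it. Condition (iii) is assumed there with the infimum over the whole space, which is stronger. If the paths of $(f,g)$ are continuous and the two minima are unique, then (a) and (b) hold by compactness, and (c) holds by uniform continuity on compacta. In that case measurability is also automatic, up to a null set. Indeed, for compact $K$ the event $\{s^*\in K\}$ equals $\{\inf_Kf=\inf f\}$, both infima can be taken over countable sets, and the same reasoning then applies to $g(s^*,\cdot)$.

**3. Rates of convergence.** The rate results of [9] reduce to the following statement.

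THEOREM 2. (I) *Let $\alpha_i\ge0$ and $0\le\beta_i<\beta$ for $1\le i\le p$, and put $\tau=\min_i\alpha_i/(\beta-\beta_i)$. Suppose that nonnegative random variables $\xi_n$ satisfy*

$$
\xi_n^\beta=O_p^*\Big(\sum_{i\le p}n^{-\alpha_i}\xi_n^{\beta_i}\Big).
$$

*Then $\xi_n=O_p^*(n^{-\tau})$, and the sum on the right is $O_p^*(n^{-\beta\tau})$.*

(II) *Let $\alpha\ge\beta>0$, $\eta_i\ge0$ and $0\le\gamma_i<\alpha$, and put $\tau_a=\min_i\eta_i/(\alpha-\gamma_i)$. Suppose that $\|(a_n,b_n)\|=o_p^*(1)$ and*

$$
\|a_n\|^\alpha+\|b_n\|^\beta=O_p^*\Big(\sum_{i\le p}n^{-\eta_i}\|(a_n,b_n)\|^{\gamma_i}\Big).
$$

*Then $\|a_n\|=O_p^*(n^{-\tau_a})$ and $\|b_n\|=O_p^*(n^{-\alpha\tau_a/\beta})$.*

In Theorem 2 and Lemma 1 of [9], a nonpositive increment of the criterion function is written as $M_n-N_n$, so that $M_n\le[N_n]^+$. The lower bound on $M_n$ and the upper bound on $[N_n]^+$ assumed there give the hypothesis of (I), with $\xi_n=\|b_n\|$, and that of (II), respectively. When $[N_n]^+\equiv0$, the same inequality forces $b_n=0$ with inner probability tending to one.

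**4. M-estimators.** Let $P_n$ be the empirical measure of $n$ independent observations from $P$, and put $\nu_n=n^{1/2}(P_n-P)$. Let $m_{a,b}$ be $P$-integrable functions, with $m_{0,0}\equiv0$, indexed by an open neighborhood $A$ of the origin in $\mathbb R^{d_1}\times\mathbb R^{d_2}$. Write $G(a,b)=Pm_{a,b}$ and $G_n(a,b)=P_nm_{a,b}$, and let $(a_n,b_n)$ minimize $G_n$ over $A$.

Fix $\alpha>\beta>1$, together with $\gamma_i>0$ and $0<\eta_i<\beta$ for $1\le i\le p$. Let $\psi_1(a)$ and $\psi_2(b)$ be continuous, positive away from the origin, and positively homogeneous of degrees $\alpha$ and $\beta$. Let each $\phi_i(a,b)$ be continuous and of *bidegree* $(\gamma_i,\eta_i)$, meaning that $\phi_i(\kappa a,\mu b)=\kappa^{\gamma_i}\mu^{\eta_i}\phi_i(a,b)$ for $\kappa,\mu\ge0$. Set

$$
\tau_a=\frac1{2(\alpha-1)},\qquad\lambda_0=\frac1{2(\beta-1)},\qquad\lambda_i=\frac{\tau_a\gamma_i}{\beta-\eta_i},\qquad\tau_b=\min_{0\le i\le p}\lambda_i,
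$$

and let $I=\{i\ge1:\lambda_i=\tau_b\}$. The sign condition on the cross terms is read as follows.

(S) For each bidegree that occurs, the sum of the $\phi_i$ with that bidegree takes a negative value.

THEOREM 3. *Assume* (S), *or more generally that $\alpha\tau_a\le\beta\tau_b$. Suppose that, near the origin:*

(i) *$G(a,b)\ge c(\|a\|^\alpha+\|b\|^\beta)$ for some $c>0$;*

(ii) *$G(a,0)=\psi_1(a)+o(\|a\|^\alpha)$;*

(iii) *$G(a,b)-G(a,0)=\psi_2(b)[1+o(1)]+\sum_{i\le p}\phi_i(a,b)[1+o(1)]+o\big(\sum_{1\le j\le\alpha}\|a\|^{\alpha-j}\|b\|^j\big)$.*

*Suppose also that there are square integrable functions $\Delta_1,\Delta_2$ (vector valued) and $r_{a,b},q_{a,b},l_{a,b}$ (real valued) such that:*

(iv) *$m_{a,b}=a'\Delta_1+b'\Delta_2+\|(a,b)\|r_{a,b}$;*

(v) *$m_{a,b}-m_{a,0}=b'\Delta_2+\|b\|q_{a,b}+l_{a,b}$;*

(vi) *$\sup_{\|(a,b)\|\le\delta_n}(|\nu_nr_{a,b}|+|\nu_nq_{a,b}|)=o_p^*(1)$ whenever $\delta_n\to0$;*

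(vii) *$\sup_{\|a\|\le\delta_n,\|b\|\le\varepsilon_n}|\nu_nl_{a,b}|=o_p^*(n^{1/2-\beta\tau_b})$ whenever $\delta_n=O(n^{-\tau_a})$ and $\varepsilon_n=O(n^{-\alpha\tau_a/\beta})$.*

*Let $(Z_1,Z_2)$ be centered Gaussian with the covariance matrix of $(\Delta_1,\Delta_2)$ under $P$, and put*

$$
f(s)=\psi_1(s)+s'Z_1,\qquad g(s,t)=\psi_2(t)+1\{\lambda_0=\tau_b\}\,t'Z_2+\sum_{i\in I}\phi_i(s,t).
$$

*If $\alpha\tau_a=\beta\tau_b$, let $(s^*,t^*)=\arg\min[f(s)+g(s,t)]$. Otherwise let $s^*=\arg\min f$ and $t^*=\arg\min g(s^*,\cdot)$. These minimizers are understood to be almost surely unique. If $\|(a_n,b_n)\|=o_p^*(1)$, then $(n^{\tau_a}a_n,n^{\tau_b}b_n)\rightsquigarrow(s^*,t^*)$.*

This is Theorem 3 of [9] with two points made explicit. One is uniqueness, which the arg min notation there presupposes. The other is (S). In [9] each $\phi_i$ separately is required to take a negative value, which is the same as (S) when the bidegrees are distinct. The proof there relies on the inequality $\alpha\tau_a\le\beta\tau_b$, so the statement above covers every case to which that proof applies.

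**5. Example: cancelling cross terms.** If terms of equal bidegree may cancel, the conclusion of Theorem 3 can fail. Let $P$ be standard normal, let $A=\mathbb R^2$, and take

$$
m_{a,b}(x)=a^4+a^2b+b^2+ax.
$$

Then $G(a,b)=a^4+a^2b+b^2\ge(a^4+b^2)/2$. Conditions (i)–(iii) hold with $\psi_1=a^4$, $\psi_2=b^2$, $\phi_1=a^2b$, $\phi_2=ab$ and $\phi_3=-ab$, and each $\phi_i$ takes negative values. Conditions (iv)–(vii) hold with $\Delta_1(x)=x$, $\Delta_2=0$ and remainders that do not depend on $x$.

Here $\tau_a=\tau_b=1/6$, so $\alpha\tau_a\ne\beta\tau_b$. The asserted limit of $n^{1/6}a_n$ would be $\arg\min_s[s^4+sZ_1]=-(Z_1/4)^{1/3}$. However,

$$
G_n(a,b)=\tfrac34a^4+a\bar X_n+(b+a^2/2)^2,
$$

so $n^{1/6}a_n$ has the law of $-(Z_1/3)^{1/3}$ for every $n$. Deleting $\phi_2$ and $\phi_3$ restores (S) and gives $\tau_b=1/3$, and Theorem 3 then returns the correct limit.

**6. Proofs.**

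6.1. *Proof of Theorem* 1. By the portmanteau theorem, it suffices to show that

$$
\limsup_n\mathbb P^*\{(s_n,t_n)\in F\}\le\mathbb P\{(s^*,t^*)\in F\} \tag{2}
$$

for every closed set $F$. By (iv), $F$ may be taken bounded.

For $k\ge1$, let $C_k$ be the set of pairs $(u,v)$ of locally bounded functions for which some $(x,y)\in F$ and some $\varepsilon\in(0,1/k]$ satisfy

$$
u(x)+\varepsilon v(x,y)\le u(s)+\varepsilon v(s,t)+\varepsilon/k\qquad\text{for all }\|(s,t)\|\le k. \tag{3}
$$

These sets decrease with $k$. Divide (iii) by $\alpha_n$ and take $\varepsilon=\beta_n/\alpha_n$ to see that, for fixed $k$, the event $\{(s_n,t_n)\in F,\ (f_n,g_n)\notin C_k\}$ has outer probability tending to zero. The portmanteau theorem, applied to the closure $\overline C_k$, therefore bounds the left side of (2) by $\mathbb P\{(f,g)\in\overline C_k\}$. As $k\to\infty$, this bound decreases to $\mathbb P\{(f,g)\in\bigcap_k\overline C_k\}$.

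It remains to check that $(s^*,t^*)\in F$ for every path $(f,g)$ in $\bigcap_k\overline C_k$ that satisfies (a)–(c). Choose $(u_k,v_k)\in C_k$ converging to $(f,g)$, with corresponding $(x_k,y_k)\in F$ and $\varepsilon_k\le1/k$. All the points used below lie in one fixed ball, on which the convergence is uniform and $g$ is bounded. Make two substitutions in (3), both allowed for large $k$.

*First, take $(s,t)=(s^*,t^*)$.* Since $\varepsilon_k\to0$, this gives $f(x_k)\le f(s^*)+o(1)$. Hence $x_k\to s^*$ by (a) and (1).

*Second, take $(s,t)=(x_k,t^*)$.* The terms $u_k(x_k)$ cancel, and division by $\varepsilon_k$ leaves $v_k(x_k,y_k)\le v_k(x_k,t^*)+1/k$. Uniform convergence and (c) turn this into $g(s^*,y_k)\le g(s^*,t^*)+o(1)$. Hence $y_k\to t^*$ by (b) and (1).

As $F$ is closed, it contains $(s^*,t^*)$. $\square$

REMARK. The same argument handles the variant mentioned at the end of Section 2 of [9], in which $s_n=\Psi[H_n(\cdot,t_n)]$ and $t_n=\Phi[H_n(s_n,\cdot)]$. Both maps are unchanged when their argument is multiplied by a positive constant, and $\Phi$ is also unchanged when a constant is added. Keep (i), (ii), (iv) and (c). Suppose that, almost surely, $\Psi[h_k]\to s^*$ whenever $h_k\to f$ and $\Psi[h_k]$ is bounded, and $\Phi[h_k]\to t^*$ whenever $h_k\to g(s^*,\cdot)$ and $\Phi[h_k]$ is bounded.

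Replace (3) by the equations $x=\Psi[u+\varepsilon v(\cdot,y)]$ and $y=\Phi[v(x,\cdot)]$. The portmanteau step is unchanged. Then $u_k+\varepsilon_kv_k(\cdot,y_k)\to f$ gives $x_k\to s^*$, after which $v_k(x_k,\cdot)\to g(s^*,\cdot)$ gives $y_k\to t^*$.

6.2. *Proof of Theorem* 2. For (I), write the hypothesis as $\xi_n^\beta\le L_n\sum_in^{-\alpha_i}\xi_n^{\beta_i}$ with $L_n=O_p^*(1)$. Bound the sum by $p$ times its largest term and solve for $\xi_n$:

$$
\xi_n\le\max_i\,(pL_nn^{-\alpha_i})^{1/(\beta-\beta_i)}=O_p^*(n^{-\tau}).
$$

The bound on the sum follows because $\alpha_i+\tau\beta_i\ge\beta\tau$ for each $i$.

For (II), put $\xi_n=\|(a_n,b_n)\|$. When $\xi_n\le1$, the inequality $\xi_n^\alpha\le2^\alpha(\|a_n\|^\alpha+\|b_n\|^\beta)$ holds. By (I), the sum in the hypothesis is $O_p^*(n^{-\alpha\tau_a})$, and hence so is $\|a_n\|^\alpha+\|b_n\|^\beta$. $\square$

6.3. *Proof of Theorem* 3. Put $D(a,b)=G(a,b)-G(a,0)$, and define $D_n$ from $G_n$ in the same way. Continuity and homogeneity show that $\psi_2(b)$ lies between positive multiples of $\|b\|^\beta$, and that $\phi_i(a,b)=O(\|a\|^{\gamma_i}\|b\|^{\eta_i})$. Also, $\|a\|^{\alpha-j}\|b\|^j\le\|a\|^{\alpha-1}\|b\|+\|b\|^\alpha$ for $1\le j\le\alpha$. Conditions (iii), (iv) and (v) therefore give

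$$
D(a,b)=\psi_2(b)+\sum_i\phi_i(a,b)+o\Big(\|b\|^\beta+\|a\|^{\alpha-1}\|b\|+\sum_i\|a\|^{\gamma_i}\|b\|^{\eta_i}\Big), \tag{4}
$$

$$
(G_n-G)(a,b)=n^{-1/2}\big[a'\nu_n\Delta_1+b'\nu_n\Delta_2+\|(a,b)\|\,\nu_nr_{a,b}\big], \tag{5}
$$

$$
(D_n-D)(a,b)=n^{-1/2}\big[b'\nu_n\Delta_2+\|b\|\,\nu_nq_{a,b}+\nu_nl_{a,b}\big]. \tag{6}
$$

*Rates.* Combine $G_n(a_n,b_n)\le0$ with (i), (5) and (vi) to get

$$
\|a_n\|^\alpha+\|b_n\|^\beta=O_p^*(n^{-1/2}\|(a_n,b_n)\|).
$$

Theorem 2(II) yields $\|a_n\|=O_p^*(n^{-\tau_a})$ and $\|b_n\|=O_p^*(n^{-\alpha\tau_a/\beta})$. In particular, $\|a_n\|^{\alpha-1}=O_p^*(n^{-1/2})$, and (vii) applies at $(a_n,b_n)$.

With inner probability tending to one, $(a_n,0)\in A$ and so $D_n(a_n,b_n)\le0$. By (4) and (6),

$$
\|b_n\|^\beta=O_p^*\Big(n^{-1/2}\|b_n\|+\sum_in^{-\tau_a\gamma_i}\|b_n\|^{\eta_i}+n^{-\beta\tau_b}\Big).
$$

Theorem 2(I) yields $\|b_n\|=O_p^*(n^{-\tau_b})$.

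*Rescaling.* From now on let $a=n^{-\tau_a}s$ and $b=n^{-\tau_b}t$. After multiplication by $n^{\beta\tau_b}$:

- a term of degree $\beta$ in $b$ alone is free of $n$;
- a term of bidegree $(\gamma_i,\eta_i)$ carries the factor $n^{-(\beta-\eta_i)(\lambda_i-\tau_b)}$;
- the terms $\|a\|^{\alpha-1}\|b\|$ and $n^{-1/2}b$ carry the factor $n^{-(\beta-1)(\lambda_0-\tau_b)}$.

Each factor equals one if the corresponding $\lambda$ equals $\tau_b$, and tends to zero otherwise. Thus (ii) and (4) give, uniformly on compacta,

$$
n^{\alpha\tau_a}G(a,0)\to\psi_1(s),\qquad n^{\beta\tau_b}D(a,b)\to\psi_2(t)+\sum_{i\in I}\phi_i(s,t). \tag{7}
$$

*Condition* (S) *implies $\alpha\tau_a\le\beta\tau_b$.* Suppose that $\beta\tau_b<\alpha\tau_a$. Since $\beta\lambda_0>\alpha\tau_a$, the set $I$ is nonempty. The second limit in (7) is then also the limit of $n^{\beta\tau_b}G(a,b)$, so it is nonnegative by (i). Let $\eta=\min_{i\in I}\eta_i$, replace $t$ by $\mu t$, divide by $\mu^\eta$, and let $\mu\downarrow0$. It follows that the sum of the $\phi_i$ with $i\in I$ and $\eta_i=\eta$ is nonnegative everywhere. These are exactly the $\phi_i$ of bidegree $((\beta-\eta)\tau_b/\tau_a,\ \eta)$, which contradicts (S).

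*The limit.* Define $f_n(s)=n^{\alpha\tau_a}G_n(a,0)$ and $g_n(s,t)=n^{\beta\tau_b}D_n(a,b)$, so that

$$
G_n(a,b)=n^{-\alpha\tau_a}f_n(s)+n^{-\beta\tau_b}g_n(s,t). \tag{8}
$$

Note that $\alpha\tau_a=\tau_a+1/2$, and that (vii) covers every bounded set of $(s,t)$ because $\tau_b\ge\alpha\tau_a/\beta$. From (5)–(7), (vi) and (vii), uniformly on compacta,

$$
f_n(s)=\psi_1(s)+s'\nu_n\Delta_1+o_p^*(1),
$$

$$
g_n(s,t)=\psi_2(t)+1\{\lambda_0=\tau_b\}\,t'\nu_n\Delta_2+\sum_{i\in I}\phi_i(s,t)+o_p^*(1).
$$

To obtain locally bounded functions on the whole space, truncate the two remainders at $\pm1$ and set them to zero where they are undefined. On any fixed ball this changes nothing, with inner probability tending to one.

Let $H_n$ be the right side of (8), and put $(s_n,t_n)=(n^{\tau_a}a_n,n^{\tau_b}b_n)$. This vector is $O_p^*(1)$, so condition (iii) of Theorem 1 holds, with an error term that vanishes with inner probability tending to one. The leading terms of $(f_n,g_n)$ depend continuously on $\nu_n(\Delta_1,\Delta_2)$. Hence the central limit theorem, the continuous mapping theorem and Slutsky's lemma (van der Vaart [10], Theorems 18.10 and 18.11; see also Billingsley [3], Chapter 1) give $(f_n,g_n)\rightsquigarrow(f,g)$. The limit has continuous paths.

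If $\alpha\tau_a<\beta\tau_b$, Theorem 1 gives the result. If $\alpha\tau_a=\beta\tau_b$, apply Theorem 1 with $(s,t)$ as the first variable, $f_n+g_n$ as the first function, and the zero function on a trivial second coordinate space. $\square$
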